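\documentclass[12pt]{article}
\usepackage{amsmath,latexsym}

\newcommand{\duk}{\noindent {\bf Proof. }}
\newcommand{\kduk}{\hfill $\Box$\bigskip}
\newcommand{\N}{\mathbf{N}}
\newcommand{\up}{\nearrow}
\newcommand{\dn}{\searrow}

\newtheorem{veta}{Theorem}[section]
\newtheorem{lema}[veta]{Lemma}
\newtheorem{prop}[veta]{Proposition}

\def\cla#1#2#3#4#5#6{{\sc #1, }#2, {\it #3, }{\bf #4 }(#5), #6.}

\begin{document}

\title{The exact counting threshold for uncountably many closed permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
For every $n$ we determine the least number $f_n$ of patterns of length $n$ in an infinite antichain of
permutations; the sequence begins $1,2,5,12,28,61,135$. An integer function $h$ eventually bounds the
counting functions of uncountably many closed permutation classes if and only if $h(n)\ge f_n$ for all
large $n$ and $h(n)>f_n$ infinitely often. We also find the exact threshold for uncountably many atomic
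classes and for uncountably many growth rates.
\end{abstract}

\section{Introduction}

We write $S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$ and $\prec$ for containment of
permutations. A {\em closed permutation class}, or CPC, is a set $X$ of finite permutations that is closed
downwards under $\prec$. Its counting function is $n\mapsto|X_n|$, where $X_n=X\cap S_n$. Infinite antichains
give rise to uncountably many CPC's, and we ask how small the counting functions in an uncountable family
can be.

For $h:\N\to\N$ let
$$
K(h)=\{X:\ \mbox{$X$ is a CPC and $|X_n|\le h(n)$ for all large $n$}\}.
$$
Klazar \cite{klaz} introduced the exponential case. He considered the set $K_\alpha$ of CPC's with
$|X_n|<\alpha^n$ for all large $n$, and the infimum $\kappa$ of those $\alpha$ for which $K_\alpha$ is
uncountable. We decide for every $h$ whether $K(h)$ is countable. Define $f_n$ by
$$
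\sum_{n\ge0}f_nx^n=\frac{(1-x+x^4)^2}{(1-x)(1-2x-x^3)}-x^4,
$$
so that $(f_n)_{n\ge1}=(1,2,5,12,28,61,135,299,660,\dots)$ and $f_n=2f_{n-1}+f_{n-3}+1$ for $n\ge8$.

\begin{veta}\label{main}
\begin{enumerate}
\item For every $n\in\N$, every infinite antichain has at least $f_n$ patterns of length $n$. If it has
exactly $f_n$ of them for some $n\ge6$, then all but finitely many of its members are double forks (defined
below) or their reversals.
\item For every $n\in\N$, countably many CPC's satisfy $|X_n|<f_n$ and uncountably many satisfy $|X_n|=f_n$.
\item The set $K(h)$ is uncountable if and only if $h(n)\ge f_n$ for all large $n$ and $h(n)>f_n$ for
infinitely many $n$.
\end{enumerate}
\end{veta}
Thus $K(f)$ is countable and $K(f+1)$ is not: one more permutation of each length causes the transition.

A CPC is {\em atomic} if every two of its members are contained in a common member. The {\em growth rate} of
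$X$ is $\limsup|X_n|^{1/n}$. Define $e_n$ by
$$
\sum_{n\ge0}e_nx^n=\frac{1-x}{1-2x-x^3-x^4-x^5}.
$$
Then $(e_n)_{n\ge1}=(1,2,5,12,28,64,147,339,\dots)$, and $e_n^{1/n}$ tends to the positive root
$\xi=2.30522\dots$ of $x^5-2x^4-x^2-x-1$.

\begin{veta}\label{second}
For every $n\in\N$, the CPC's with $|X_n|<e_n$ have only countably many growth rates, and only countably many
of these CPC's are atomic. There are uncountably many atomic CPC's with $|X_n|=e_n$ and with distinct growth
rates. The infimum of those $\alpha$ for which $K_\alpha$ has uncountably many atomic members is $\xi$.
\end{veta}

Klazar \cite{klaz} proved that $2\le\kappa\le2.33529\dots$, and he proved the countability in part 2 of
Theorem~\ref{main} with $2^{n-1}$ in place of $f_n$. Vatter \cite{small} showed that $\kappa=2.20556\dots$ is
the real root of $x^3-2x^2-1$. Albert, Ru\v skuc and Vatter \cite{arv} showed that classes of smaller growth
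rate have rational generating functions. Later Vatter \cite{xi} proved that uncountably many growth rates
first appear at $\xi$, and Pantone and Vatter \cite{pv} listed the growth rates below $\xi$. Vatter's two
threshold theorems locate the transitions asymptotically and up to a factor $2^{o(n)}$. Ours locate them
exactly, at every single length. Since $f_n\sim0.5347\ldots\cdot(2.20556\dots)^n$, the values of both
$\kappa$ and $\xi$ follow from our results, whose proofs do not use those two theorems.

The new part of this article consists of the lower bounds and the case of equality. The matching
constructions are known. The extremal antichain is due to Atkinson, Murphy and Ru\v skuc \cite{amr} and was
used in \cite{klaz} and \cite{small}. The classes attaining $e_n$ are due to Vatter \cite{lambda}, who built
on Albert and Linton \cite{al}. From \cite{small} we take the plan of excluding alternations, hook-shaped
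ones among them, and then using a grid. Sections 2 and 3 prove Theorem~\ref{main}, and Section 4 proves
Theorem~\ref{second}.

We turn to the definitions. A permutation $\pi$ is identified with its set of points $(i,\pi(i))$. Every
subset of the points is order-isomorphic to a unique permutation $\sigma$. We call $\sigma$ a {\em pattern}
of $\pi$ and write $\sigma\prec\pi$. The patterns of a set of permutations are the patterns of its members.
The eight symmetries of the square preserve $\prec$. A CPC $X$ is determined by the antichain $M(X)$ of
minimal permutations outside $X$. A partial order is a {\em wpo} if it has neither an infinite descending
chain nor an infinite antichain. By Higman's theorem \cite{higm}, the finite words over a wpo form a wpo
under domination by a subsequence.

For sets of points, $A\up B$ means that all of $B$ lies to the right of and above all of $A$, and $A\dn B$
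means that it lies to the right and below. The sum $\sigma\oplus\tau$ consists of copies $A\up B$ of $\sigma$
and $\tau$, and $\sigma\ominus\tau$ consists of copies $A\dn B$. A set $I$ of points of $\pi$ is an
{\em interval} if every other point sees all of $I$ in one of its four quadrants. A permutation is
{\em simple} if it has no proper interval with at least two points.

In the graph $G(\pi)$ two points are adjacent if they form an inversion. Reversing $\pi$ complements this
graph. A point {\em distinguishes} two other points if it is adjacent to exactly one of them. A {\em branch
point} is a point of degree at least 3. We call $\pi$ a {\em double fork} if $G(\pi)$ is a tree with exactly
two branch points, each of degree 3 and adjacent to two leaves. An {\em increasing oscillation} is a set of
points inducing a path, and a {\em decreasing oscillation} is a set inducing the complement of a path. The
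points of an oscillation are always numbered along this path. We use the following standard facts freely
(see \cite{small,pv}).
\begin{itemize}
\item[(F1)] Every $\pi$ is uniquely a sum of permutations with connected graphs, its {\em blocks}. Hence two
disjoint connected sets with no edge between them are comparable by $\up$. Two disjoint intervals are
comparable by $\up$ or $\dn$.
\item[(F2)] An increasing oscillation can be numbered $p_1,\dots,p_k$ so that $p_i\up p_j$ for $j\ge i+2$,
and the steps from $p_i$ to $p_{i+1}$ go alternately left and right. There is one such permutation for
$k=1,2$, there are two for each $k\ge3$, and each contains all shorter ones.
\item[(F3)] An oscillation with at least four points is simple. An outside point that distinguishes no two of
its points sees it in one quadrant.
\item[(F4)] Every induced cycle in $G(\pi)$ is a copy of $321$ or $3412$.
\end{itemize}

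\section{The lower bound of Theorem~\ref{main}}

Let $O$ be the CPC of all sums of increasing oscillations and let $o_n=|O_n|$. By (F1) and (F2),
$\sum_{n\ge0}o_nx^n=(1-x)/(1-2x-x^3)$, and every increasing oscillation with $3n$ points contains every
member of $O_n$. Let $q_1=1$, $q_2=2$, $q_n=2q_{n-1}+q_{n-2}$ be the Pell numbers. The first values are
$$
\begin{array}{c|rrrrrrr}
n&1&2&3&4&5&6&7\\ \hline
o_n&1&2&5&11&24&53&117\\
f_n&1&2&5&12&28&61&135\\
q_n&1&2&5&12&29&70&169
\end{array}
$$
For $n\ge8$ we have $f_n\le2f_{n-1}+f_{n-2}$, and $f_n+\frac12$ satisfies the same recurrence as $o_n$. By
induction,
\begin{equation}\label{compare}
f_n<q_n\ \mbox{ for $n\ge5$},\qquad f_n<o_n+o_{n-1}\ \mbox{ for $n\ge4$}.
\end{equation}

We define three configurations of {\em order} $m$. Their images under the symmetries have the same names.
\begin{itemize}
\item A {\em comb} consists of inversions (adjacent pairs) $B_1\up\dots\up B_m$ and of points
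$c_1,\dots,c_m$ above $B_m$, in the left-to-right order $B_1,c_1,\dots,B_m,c_m$.
\item A {\em ladder} is a $\dn$-chain of $m$ copies of $21\oplus\dots\oplus21$ ($m$ summands).
\item A {\em hook} consists of points $a_1\up\dots\up a_{m+1}$ and points $b_i,c_i$ for $i\in[m]$. The point
$b_i$ lies between $a_i$ and $a_{i+1}$ in position, and $c_i$ lies between them in value. The $b$'s lie all
above or all below the set of $a$'s. The $c$'s lie all to the left or all to the right of it.
\end{itemize}
A CPC is {\em $m$-tame} if no member contains a comb, a ladder or a hook of order $m$. It is {\em tame} if it
is $m$-tame for some $m$.

\begin{lema}\label{pell}
If a CPC $X$ is not tame, then $|X_n|\ge q_n$ for every $n\in\N$.
\end{lema}
\duk
We count the patterns of length $n$ in a configuration of very large order.

{\em Comb.} Take a word over $\{a,B,c\}$ that ends with $a$. According to its $i$-th letter, select one point
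of $B_i$, both points of $B_i$, or the point $c_i$. In the resulting pattern the $c$'s are the points above
the last point, and the other points form a sum of copies of $1$ and $21$. So the pattern determines the
word. Counted by the length of the pattern, these words have the generating function
$x/(1-2x-x^2)=\sum q_nx^n$.

{\em Ladder.} It contains the distinct permutations $(1\oplus\sigma_1)\ominus\dots\ominus(1\oplus\sigma_k)$
of length $n$, where each $\sigma_i$ is a possibly empty sum of copies of $1$ and $21$. Their generating
function is $(1-x/(1-x-x^2))^{-1}=1+\sum q_nx^n$.

{\em Hook.} Let $g_1=1$, $g_2=2$ and $g_n=3g_{n-1}-g_{n-2}$. Then $g_n\ge2g_{n-1}$, hence
$g_n\ge2g_{n-1}+g_{n-2}$ and $g_n\ge q_n$. We find $g_n$ patterns. By a half-turn we may assume that the
$b$'s lie above. By the Erd\H os--Szekeres theorem we may assume that the $b$'s are monotone and that the
$c$'s are monotone.

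A word over $\{a,b,c\}$ selects $a_i$, $b_i$ or $c_i$ according to its $i$-th letter. Call the word
{\em reduced} if it has no factor $cb$. Reduced words have the generating function $1/(1-3x+x^2)$, so exactly
$g_n-1$ of them have length at most $n-2$. Suppose that we know the letter of every point in the pattern of a
reduced word. Then the positions give the subword on $\{a,b\}$, the values give the subword on $\{a,c\}$, and
these two subwords determine the word. Below, $w$ runs over reduced words and $j\ge0$.

If the $c$'s lie on the left, use the $g_n$ words $b^{n-1}a$ and $b^jawa$ of length $n$. The $b$'s are the
points above the last point. Among the others, the $c$'s are those to the left of the lowest point.

If the $c$'s lie on the right and the $b$'s increase, use the $g_n$ words $b^n$ and $bwab^j$ of length $n$.
The $b$'s are the first point and the points above it. Among the others, the $c$'s are those to the right of
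the highest one. If the $c$'s lie on the right and increase, pass to the inverse.

Finally, let the $c$'s lie on the right and let both sequences decrease. Putting $a$, $b$ or $c$ in front of
a word changes its pattern $\sigma$ to $1\oplus\sigma$, $1\ominus\sigma$ or $\sigma\ominus1$. Let $Z_n$ be the
set of patterns of all words of length $n$. For $n\ge2$, the members of $Z_n$ that have two of these three
forms are exactly the permutations $1\ominus\rho\ominus1$ with $\rho\in Z_{n-2}$. Thus
$|Z_n|=3|Z_{n-1}|-|Z_{n-2}|$ and $|Z_n|=g_n$.
\kduk

\begin{lema}\label{colours}
Let $\pi$ lie in an $m$-tame CPC. Take a family of increasing oscillations in $\pi$, each with at least $6m$
points, every two of which are comparable by $\up$ or $\dn$. This family splits into at most $m$
$\up$-chains.
\end{lema}
\duk
A $\dn$-chain of $m$ members would contain a ladder of order $m$. Group the members by the length of the
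longest $\dn$-chain ending in them.
\kduk

We need two published structure theorems. The first is Theorem 1.3 of \cite{aab} (where the $c_i$ are in
addition monotone), and the second is Theorem 2.5 of \cite{hv}.

\begin{veta}[Albert, Atminas and Brignall, 2018]\label{aab}
For every $k$ there is an $N$ such that every simple permutation containing a sum of $N$ copies of $21$
contains an increasing oscillation with $k$ points or the following configuration: inversions
$B_1\up\dots\up B_k$ and points $c_1,\dots,c_k$, all on one side of $B_1\cup\dots\cup B_k$ (above, below,
left or right), with $c_i$ between the two points of $B_i$ in the other coordinate.
\end{veta}

\begin{veta}[Huczynska and Vatter, 2006]\label{hv}
For every $N$ there is a $t$ such that every permutation avoiding $21\oplus\dots\oplus21$ and
$12\ominus\dots\ominus12$ ($N$ terms each) can be cut by $t$ horizontal and $t$ vertical lines into monotone
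cells.
\end{veta}

Suppose that the points of permutations carry labels from a partial order. One labelled permutation is
contained in another if it has an embedding in which no label decreases.

\begin{lema}\label{labels}
Let $X$ be a tame CPC in which oscillations have bounded length, and let $Q$ be a wpo. Then the members of
$X$ labelled by $Q$ form a wpo.
\end{lema}
\duk
Let $X$ be $m$-tame. We first prove the claim for the simple members $\pi$ of $X$. For $k\ge2m$ the
configuration in Theorem~\ref{aab} contains a comb of order $m$: take $B_i$ and $c_i$ from alternate indices.
Theorem~\ref{aab}, its reversal and Theorem~\ref{hv} therefore cut $\pi$ into a bounded number of monotone
cells.

Divide a cell, say an increasing one, greedily from the left into longest {\em segments} that occupy
consecutive positions or consecutive values of $\pi$. Let $a_1,\dots,a_{r+1}$ be the first points of the
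segments. By maximality, for each $i\in[r]$ some point outside the cell lies between $a_i$ and $a_{i+1}$ in
position, and some point outside the cell lies between them in value. The former lies above or below the
whole cell, and the latter to its left or right. If $r\ge4m$, then $m$ indices behave alike and give a hook
of order $m$. So $\pi$ has a bounded number of segments.

Number the segments. Give a segment type 1 if it occupies consecutive values, and type 2 otherwise. List the
points of type 1 from left to right, followed by the points of type 2 from bottom to top. Replace each point
by a letter that records the following:
\begin{itemize}
\item its label, and the number, type and direction of its segment;
\item whether it lies above or below each other segment of type 1;
\item whether it lies to the left or right of each other segment of type 2.
\end{itemize}
The relative position of two points is determined by their letters and their order in the list. Indeed, for
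points of the same type the list gives one coordinate and the letters then give the other, while for points
of different types the letters give both. The alphabet is the product of $Q$ and a finite antichain, so
Higman's theorem gives the claim for simple permutations, for every wpo $Q$.

The step to all of $X$ is known, see \cite{bv}, and we recall it. Call an infinite sequence bad if no term is
contained in a later one. If a bad sequence exists, choose one in which each term is as short as the earlier
terms allow. By the argument of Nash-Williams \cite{nash}, the proper labelled patterns of its terms form a
wpo $Q'$. Only finitely many terms have length at most 1. Every other term arises from a simple member of $X$
of length at least 2 by replacing its points with intervals, which belong to $Q'$. Regard these intervals as
labels. By the simple case, some term is contained in a later one, a contradiction.
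\kduk

Now we allow long oscillations. Let $P=(p_1,\dots,p_k)$, $k\ge5$, be an oscillation in $\pi$. A point
$z\notin P$ is an {\em anchor} of $P$ at the {\em place} $i\in[k-1]$ if $z$ distinguishes $p_i$ and $p_{i+1}$
and $P\cup\{z\}$ is not an oscillation. A {\em bridge} of {\em span} $s\ge1$ consists of an oscillation and
anchors $z,z'$, possibly equal, at places $i$ and $i+s$. It is increasing or decreasing according to its
oscillation. The points $p_2,\dots,p_{k-1}$ are {\em inner}.
\begin{itemize}
\item[(F5)] Let $P$ be increasing and let $z\notin P$ distinguish $p_i$ and $p_{i+1}$. Then $z$ is an anchor
if and only if it is adjacent to an inner point. This inner point can be chosen to be $p_i$ or $p_{i+1}$,
except that it may be $p_3$ when $i=1$ and $p_{k-2}$ when $i=k-1$.
\end{itemize}
Indeed, an anchor adjacent to $p_1$ but not to $p_2$ has another neighbour on $P$, and by (F4) the first such
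neighbour is $p_3$. The other end is symmetric, and the rest is clear.

\begin{prop}\label{wpo}
A tame CPC in which bridges have bounded span is a wpo.
\end{prop}
\duk
Let $X$ be $m$-tame with all spans at most $L$, and let $\pi\in X$. A {\em whisker} with {\em root} $w_0$ is
a set $W=\{w_1,\dots,w_r\}$, $r>6m$, such that $(w_0,w_1,\dots,w_r)$ is an oscillation, numbered from either
end, and $W$ is an interval of $\pi-w_0$. We will trim the whiskers and store their lengths in labels.

{\em Step 1. If whiskers $V$ and $W$ meet and the root of $W$ is not in $V$, then $V\subset W$.}
The set $V\cap W$ is an interval of the simple permutation $V$, so it is $V$ or a single point $v$. In the
latter case take $p,p'\in V\setminus\{v\}$ distinguished by $v$, and take $w\in W$ different from $v$ and
from the root of $V$. Neither $p$ nor $p'$ distinguishes $v$ and $w$. Hence $w$ distinguishes $p$ and $p'$,
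which is impossible because $V$ is a whisker.

Fix a family $\mathcal F$ of disjoint whiskers that covers as many points of $\pi$ as possible. The
{\em core} of $\pi$ is obtained by deleting $w_4,\dots,w_r$ from every $W\in\mathcal F$.

{\em Step 2. Every oscillation $R$ in the core has fewer than $L+12m+16$ points.}
Suppose not, and extend $R$ to a maximal oscillation $P=(p_1,\dots,p_k)$ in $\pi$. By maximality, every
outside point that distinguishes $p_i$ and $p_{i+1}$ is an anchor. So all such places satisfy
$j\le i\le j+L$ for some $j\in[k-1]$. One of the sets $\{p_i:i\le j\}$ and $\{p_i:i>j+L\}$ contains at least
$6m+8$ points of $R$. Call it $T$. By (F3), $T$ is a whisker whose root is the neighbouring point of $P$.

By Step 1, a member $V$ of $\mathcal F$ that meets $T$ contains the root of $T$ or is a subpath of $T$. In
the latter case $V$ contains the last point of $T$, since otherwise two points of $P\setminus V$ would each
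distinguish points of $V$. So at most two members of $\mathcal F$ meet $T$, and at most six points of
$R\cap T$ are covered. Let $w_0$ be the first uncovered point of $T$, counted from the root, and let $W$ be
the part of $T$ after it. Then $W$ is a whisker with root $w_0$, and it has more than $6m$ uncovered points.
By Step 1 it contains every member of $\mathcal F$ that it meets. Replacing these members by $W$ contradicts
the choice of $\mathcal F$.

{\em Step 3. Labelling the core.}
For $W\in\mathcal F$, the set $W\setminus\{w_1\}$ is an interval of $\pi-w_1$. Hence every two of these sets
are comparable by $\up$ or $\dn$. By Lemma~\ref{colours} and its reversal, we can colour the increasing ones
with $m$ colours, each forming a $\up$-chain, and the decreasing ones with $m$ further colours, each forming
a $\dn$-chain. The {\em shape} of $W$ is the pair of quadrants in which $w_2$ sees $w_3$ and $w_4$. By (F2)
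it determines the relative positions of $w_2,\dots,w_r$. For $i=2,3$ give $w_i$ the label
$(i,\mbox{colour},\mbox{shape},r)$. Compare labels by equality in the first three entries and by $\le$ in the
last. All other points of the core get one further label, incomparable with these. By Step 2 and
Lemma~\ref{labels}, the labelled cores form a wpo.

It remains to extend an embedding of the labelled core of $\pi$ in that of $\rho\in X$ to an embedding of
$\pi$ in $\rho$. The points $w_2,w_3$ of $W$ go to points $v_2,v_3'$ of whiskers $V,V'$ of $\rho$ that have
the colour of $W$. If $W$ is increasing, these points are adjacent, so $V=V'$ by the choice of the colouring.
The decreasing case is symmetric. The whisker $V$ has the shape of $W$ and is at least as long. Send $w_i$ to
$v_i$ for $i\ge4$. Different whiskers go to different whiskers, and relative positions within
$\{w_2,\dots,w_r\}$ are preserved. Every other point of $\pi$ sees $w_4,\dots,w_r$ in the same quadrant as
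$w_3$, and the same holds for $V$ in $\rho$. So all relative positions are preserved.
\kduk

Consider an increasing bridge of large span, with oscillation $P$ numbered as in (F2) and with anchors $z,z'$
at places $i<j$. Let $p_a$ and $p_b$ be the inner neighbours of $z$ and $z'$ given by (F5). For
$4\le k\le b-a$, the {\em head} $\eta_k$ is the pattern of $\{z,p_{a-1},\dots,p_{a+k-3}\}$ and the {\em tail}
$\tau_k$ is the pattern of $\{p_{b-k+3},\dots,p_{b+1},z'\}$. Both have length $k$, are connected and have a
branch point.
\begin{itemize}
\item[(F6)] If $z$ and $z'$ each have only one neighbour on $P$, then $\eta_k\ne\tau_k$ for $k\ge5$.
\end{itemize}
This holds because $\eta_k$ has a point above and to the right of its only branch point, and $\tau_k$ does
not.

\begin{lema}\label{count}
For every $n\in\N$ there is an $s$ such that every permutation $\pi$ containing a bridge of span at least $s$
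has at least $f_n$ patterns of length $n$. If $n\ge6$ and equality holds, then $\pi$ or its reversal is a
double fork.
\end{lema}
\duk
We may assume that the bridge is increasing, and we use the notation above. The oscillation $P$ contains all
of $O_n$, which settles $n\le3$. Let $n\ge4$.

Suppose that $z$ or $z'$ is adjacent to $3n$ consecutive points of $P$. By (F3), $\pi$ contains all
permutations $1\ominus\sigma$, or all permutations $\sigma\ominus1$, with $\sigma\in O_{n-1}$. They have
branch points, so $\pi$ has at least $o_n+o_{n-1}>f_n$ patterns of length $n$. From now on we exclude this
case.

By (F2), a point adjacent to $p_k$ and $p_l$, $k<l$, is adjacent to all of $p_{k+2},\dots,p_{l-2}$. So the
indices of the neighbours of $z$ on $P$ differ from $a$ by at most $3n+2$, and likewise for $z'$ and $b$. Let
$$
H=\{z\}\cup\{p_l:\ l\le a+3n+2\},\qquad T=\{z'\}\cup\{p_l:\ l\ge b-3n-2\}.
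$$
For large $s$, (F1) gives a subpath $R$ of $P$ with $3n$ points such that $H\up R\up T$. Hence $\pi$ contains
all permutations of length $n$ of the form
\begin{equation}\label{form}
\eta\oplus\sigma\oplus\tau,
\end{equation}
where $\sigma\in O$, $\eta$ is empty or a head, and $\tau$ is empty or a tail. The triples
$(\eta,\sigma,\tau)$ have the generating function
$$
\Big(1+\frac{x^4}{1-x}\Big)^2\frac{1-x}{1-2x-x^3}=x^4+\sum_{n\ge0}f_nx^n.
$$
By the uniqueness of blocks, distinct triples give distinct permutations, with the one possible exception
$\eta_n=\tau_n$. This settles $n=4$ and gives at least $f_n-1$ patterns for $n\ge5$. Let $n\ge5$.

Suppose that $z$ has two neighbours on $P$; the case of $z'$ is symmetric. Then $H$ contains an induced cycle
$\gamma\in\{321,3412\}$, and $\pi$ contains $\gamma\oplus\sigma$ for every $\sigma\in O_{n-|\gamma|}$. These
patterns are new, since $\gamma$ is not a path and has no branch point. There is at least one of them for
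$n=5$ and there are at least two for $n\ge6$, as required.

In the remaining case (F6) gives $f_n$ patterns, all lying in the double fork
$D=\{z,p_{a-1},\dots,p_{b+1},z'\}$. Suppose that $n\ge6$ and that $\pi$ has no other pattern of length $n$.
The permutation $D$ has the following property:
\begin{itemize}
\item[$(*)$] every branch point $v$ has degree 3, and no points $u,w$ satisfy $u\up v\up w$.
\end{itemize}
This property passes to patterns, and its failure is witnessed by at most six points. So $\pi$ has it too.
For $a<l<b$ we have $p_{a-1}\up p_l\up p_{b+1}$, so $p_l$ has degree 2 in $\pi$. The points $p_a$ and $p_b$
have degree 3. Hence a point $u\notin D$ is adjacent to none of $p_a,\dots,p_b$, and (F1) gives
$u\up p_a\up p_b$ or $p_a\up p_b\up u$. Both contradict $(*)$. Thus $\pi=D$.
\kduk

\begin{prop}\label{lower}
Part 1 of Theorem~\ref{main} holds. Consequently, if a CPC $X$ has $|X_n|<f_n$ for some $n$, then $X$ is a
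wpo and $M(X)$ is finite.
\end{prop}
\duk
Let $A$ be an infinite antichain and let $Y$ be the CPC of its patterns. If $Y$ is not tame, then
$|Y_n|\ge q_n\ge f_n$ by Lemma~\ref{pell}, and the last inequality is strict for $n\ge5$ by (\ref{compare}).
If $Y$ is tame, take $s$ from Lemma~\ref{count}. By Proposition~\ref{wpo}, the members of $Y$ with no bridge
of span at least $s$ form a wpo. So Lemma~\ref{count} applies to all but finitely many members of $A$, which
proves part 1.

If $M(X)$ is infinite, then its members longer than $n$ form an infinite antichain whose patterns of length
$n$ lie in $X$. Both consequences now follow from part 1.
\kduk

\noindent
In particular, only countably many CPC's have $|X_n|<f_n$ for some $n$.

\section{The upper bound of Theorem~\ref{main}}

For $k\ge6$ take the increasing oscillation of length $k-2$ that begins with the value 2, and replace each
end of its path by an interval $12$. This gives the double forks
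$$
\mu_6=236145,\quad\mu_7=2351674,\quad\mu_8=23518467,\quad\dots.
$$
By (F2), every double fork is some $\mu_k$ or its inverse. Those with odd $k$ form the antichain of
\cite{amr}. As observed in \cite{klaz}, the graph of one double fork is never an induced subgraph of the
graph of a longer one, so all the $\mu_k$ form an antichain. For $\delta\in\{0,1\}$ let $Y^\delta$ be the CPC
of proper patterns of the $\mu_k$ with $k\equiv\delta\pmod2$.

\begin{lema}\label{enum}
We have $|Y^1_n|=f_n$ for all $n$ and $|Y^0_n|=f_n$ for $n\ge5$. Every member of $Y^\delta$ is a proper
pattern of all sufficiently long $\mu_k$ with $k\equiv\delta\pmod2$.
\end{lema}
\duk
A long $\mu_k$ is a bridge with one leaf at each end as an anchor, and its heads and tails depend only on
$\delta$. In a proper pattern of $\mu_k$, no block has two branch points. A block with one branch point is
either a head and comes first, or a tail and comes last. So every member of $Y^\delta$ has the form
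(\ref{form}). Conversely, the proof of Lemma~\ref{count} finds each permutation of this form in all long
$\mu_k$ of this parity, and counts these permutations. For odd $k$ we have $\eta_4=\tau_4=2341$, which gives
$|Y^1_4|=12$.
\kduk

\begin{prop}
Parts 2 and 3 of Theorem~\ref{main} hold.
\end{prop}
\duk
Let $V$ be any set of permutations $\mu_k$ with $k\equiv\delta\pmod2$. Then $Y^\delta\cup V$ is a CPC, and
distinct sets $V$ give distinct CPC's. Taking $\delta=1$ and only $k>n$ gives uncountably many CPC's with
$|X_n|=f_n$. With Proposition~\ref{lower} this proves part 2.

If $h$ satisfies the condition in part 3, then $h(k)>f_k$ for infinitely many $k$ of one parity $\delta$.
Using only these $k$ gives uncountably many members of $K(h)$.

If $h(n)<f_n$ infinitely often, then $K(h)$ is countable by Proposition~\ref{lower}. In the remaining case
$h(n)=f_n$ for all large $n$. It suffices to count those $X\in K(h)$ for which $M(X)$ is infinite. Choose
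$n\ge6$ with $|X_n|\le f_n$ and apply part 1 to the members of $M(X)$ longer than $n$. After a symmetry,
$M(X)$ contains infinitely many $\mu_k$ of one parity $\delta$. By Lemma~\ref{enum}, $X$ contains $Y^\delta$
and $X\setminus Y^\delta$ is finite. This leaves countably many possibilities for $X$.
\kduk

\noindent
Theorem~\ref{main} is proved. The restriction $n\ge6$ in part 1 is needed: the permutations $1\oplus\mu_k$
with $k$ odd form an antichain with exactly $f_n$ patterns of length $n$ for each $n\le5$.

\section{The bounds of Theorem~\ref{second}}

The first lemma adapts an argument with intervals of values from \cite[Proposition 2.4]{klaz}.

\begin{lema}\label{grow}
For every $m$ and $M$ there is an $N$ with the following property. Let $\pi$ lie in an $m$-tame CPC and let
$B_1\up\dots\up B_N$ be sets of its points, each containing an inversion. Let $c_i$ be a point of $\pi$
within the range of positions or the range of values of $B_i$. Then $M$ of the sets $B_i\cup\{c_i\}$ form a
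$\up$-chain.
\end{lema}
\duk
By symmetry we may keep at least $N/2$ indices for which $c_i$ is within the range of positions of $B_i$.
Consider the ranges of values of the sets $B_i\cup\{c_i\}$. If $M$ of them are disjoint, we are done.
Otherwise at least $N/(2M)$ of them have a common value $y$. For large $N$, at least $2m$ of the
corresponding $B_i$ lie entirely on one side of $y$, say below it. Their points $c_i$ have values at least
$y$. Taking an inversion of $B_i$ and the point $c_i$ from alternate indices gives a comb of order $m$, a
contradiction.
\kduk

\begin{lema}\label{stretch}
For every tame CPC $X$ and all $M,s\in\N$ there is a $C\in\N$ such that every $\pi\in X$ has one of the
following.
\begin{itemize}
\item[(a)] A $\up$-chain of $M$ increasing bridges, each of span at least $s$.
\item[(b)] A family of at most $C$ nonempty sets of points such that every increasing bridge of span $t\ge C$
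in $\pi$ includes a member of the family whose size is between $t/C$ and $t$.
\end{itemize}
\end{lema}
\duk
Let $X$ be $m$-tame. We may assume that $s\ge6m+2$ and that $\pi$ does not have (a). Let $P$ be an increasing
oscillation in $\pi$ with anchors $z,z'$ at places $i,j$, where $j-i\ge s$. Call $\{p_{i+2},\dots,p_{j-1}\}$ a
{\em deck}. Add to it in turn $p_{i+1}$, $p_i$, $p_{i-1}$ (if it exists) and $z$, and do the same at the other
end. Each added point is already present or distinguishes two points already present. By (F5) the result is a
bridge of span $j-i$. So eight applications of Lemma~\ref{grow} give an $N$, independent of $\pi$, such that
no $N$ decks form a $\up$-chain.

It follows that an increasing oscillation has anchors at fewer than $N(s+1)$ places. Otherwise $N$ successive
groups of $s+1$ such places would give a $\up$-chain of $N$ decks. If $j-i\ge s$ and $P$ has anchors at $i$
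and $j$ but at no place between them, call $S=\{p_{i+1},\dots,p_j\}$ a {\em stretch}. Its deck is $S$ without
its two ends. Every increasing bridge of span $t\ge sN(s+1)$ includes a stretch whose size is between
$t/(N(s+1))$ and $t$. It therefore suffices to bound the number of sets that are stretches.

By (F5), no point outside $P$ distinguishes two points of $S$. Hence every edge of $S$ is distinguished by
exactly two points of $\pi$, the one before it and the one after it on $P$. Let $S'\ne S$ be a stretch of an
oscillation $P'$.

First, $S$ and $S'$ have no common edge. Otherwise, by the last remark, $P$ and $P'$ run together in both
directions until one step after one of the stretches ends. As $S\ne S'$, in some direction one stretch ends
and the other does not. By symmetry, suppose that $p_{j-1},p_j,p_{j+1}\in S'$. The anchor $z'$ distinguishes
the edge $p_jp_{j+1}$ of $S'$, so it is the point after $p_{j+1}$ on $P'$. The same would be true of
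$p_{j+2}$, so $P$ ends at $p_{j+1}$. But $z'$ is adjacent to neither $p_j$ nor $p_{j-1}$, contrary to (F5).

Second, the deck of $S$ is disjoint from $S'$. Suppose that $v$ lies in both, and let $p$ be one of its two
neighbours in $S$. If $p\notin P'$, then $p$ is adjacent to all of $S'$. At most two points of $S'$ then lie
on $P$. The others do not distinguish $p$ and $v$, so they are adjacent to $v$, and there are at most two of
them. This contradicts $|S'|\ge s$. So both neighbours of $v$ in $S$ lie on $P'$. At least one of them lies
in $S'$, which gives a common edge.

By (F3), the deck of $S$ is an interval once the two ends of $S$ are deleted from $\pi$. Thus the decks of
distinct stretches are disjoint and comparable by $\up$ or $\dn$. By Lemma~\ref{colours} there are at most
$mN$ stretches.
\kduk

Let $g(x)=x+x^2+2x^3+3x^4+4x^5+4x^6+\cdots$, so that $\sum e_nx^n=1/(1-g(x))$. The coefficients of $g$ are at
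most those of $x/(1-x-x^2)$. Hence $e_n\le q_n$, by the formula for ladders in Lemma~\ref{pell}.

\begin{prop}\label{atomic}
The CPC's with $|X_n|<e_n$ for some $n$ have only countably many growth rates, and only countably many of
these CPC's are atomic.
\end{prop}
\duk
Let $|X_n|<e_n$. By Lemma~\ref{pell}, $X$ is tame. We show that no member of $X$ has (a) when $M$ and $s$ are
large. Otherwise $n$ bridges of the chain have the same set $\Sigma$ of patterns of length at most $n$, and
$X$ contains all sums of members of $\Sigma$ with total length $n$. Consider one of these bridges.

If its graph is a tree, we use as summands the increasing oscillations, the heads $\eta_k$ with $k\ge4$ and
the tails $\tau_k$ with $k\ge5$. By (F6) they are distinct, and up to length $n$ they are counted by $g$. If
the graph has an induced cycle $\gamma$, we replace each $\tau_k$ by $\gamma\oplus\omega$, where $\omega$ is
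a fixed increasing oscillation of length $k-|\gamma|$. In both cases the blocks of a sum determine its
summands. So $|X_n|\ge e_n$, a contradiction.

Thus for some $C$ every $\pi\in X$ has (b), and by reversal it also has (b) for decreasing bridges. Let $X'$
be the CPC of members of $X$ with no bridge of span at least $C$. Deleting one point from each of the at most
$2C$ sets turns $\pi$ into a member of $X'$. Hence $|X'_k|\le|X_k|\le k^{4C}|X'_{k-2C}|$ for $k\ge2C$, and
$X$ has the same growth rate as $X'$.

Moreover, no $\pi\in X$ contains bridges of one direction with spans $t_0,\dots,t_C$ such that $t_0\ge C$ and
$t_{i+1}>Ct_i$, because (b) would need $C+1$ sets of different sizes. So if $X$ is atomic, its bridges have
bounded span.

It remains to see that only countably many tame CPC's have bounded spans. For given $m$ and $L$ there is a
largest $m$-tame CPC with spans at most $L$. It is a wpo by Proposition~\ref{wpo}, so each of its subclasses
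is obtained by forbidding finitely many patterns.
\kduk

\begin{prop}\label{many}
For every $n\in\N$ and $\alpha>\xi$, the set $K_\alpha$ contains uncountably many atomic CPC's with
$|X_n|=e_n$ and with distinct growth rates.
\end{prop}
\duk
We use the construction of \cite{lambda}. Fix $k_0>n$ and let $V$ be any set of permutations $\mu_k$ with odd
$k\ge k_0$. The sums of members of $Y^1\cup V$ form an atomic CPC $X$. Its blocks are counted by
$g_V(x)=g(x)+\sum_{\mu\in V}x^{|\mu|}$. So $|X_n|=e_n$, and the growth rate of $X$ is $1/x_V$, where $x_V$ is
the positive solution of $g_V(x)=1$. We have $x_V\le1/\xi<1/2$, and for $0<x<1/2$ distinct sets of powers of
$x$ have distinct sums. Hence $x_V$ determines $V$. Finally, $x_V\to1/\xi$ uniformly in $V$ as
$k_0\to\infty$.
\kduk

\noindent
Propositions~\ref{atomic} and \ref{many}, together with $e_n^{1/n}\to\xi$, prove Theorem~\ref{second}.

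We end by noting that Proposition~\ref{wpo} has a converse. Suppose that a tame CPC contains bridges of
unbounded span, say increasing ones. Such a bridge, viewed as a permutation, cannot contain three disjoint
increasing bridges, because one of them would miss both anchors and have no branch point. So it has (b) of
Lemma~\ref{stretch} with $M=3$. Bridges with spans $t_0\ge C$ and $t_{i+1}>Ct_i$ therefore include no
infinite chain, and the class is not a wpo. Hence a CPC with $|X_n|<q_n$ for some $n$, and in particular any
CPC with growth rate below $1+\sqrt2$, has uncountably many subclasses if and only if it contains bridges of
arbitrarily large span.

\end{document}
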